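\documentclass[10pt]{amsproc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\SS{{\mathbb S}}
\def\aA{\mathcal{A}}
\def\bb{\mathcal{B}}
\def\cc{\mathcal{C}}
\def\hh{\mathcal{H}}
\def\pp{\mathcal{P}}
\def\oo{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\kst{k^{\mathrm{st}}}
\def\id{\mathrm{id}}
\def\HH{\mathrm{HH}}
\def\Ku{\mathrm{Ku}}
\def\MF{\mathrm{MF}}
\def\Hom{\mathrm{Hom}}
\def\Ann{\mathrm{Ann}}
\def\Num{\mathcal{N}}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\aA$ be a non-zero full subcategory of the Kuznetsov component of a smooth cubic threefold, and assume only that $\aA$ is {\em homologically smooth}. We prove that $\aA$ split-generates. Equivalently, the Kuznetsov component has no non-trivial semiorthogonal decomposition. The same holds for every smooth Fano hypersurface of dimension $n$ whose degree is at least $3$ and divides $n+3$, for prime Fano threefolds of degree $14$, for quartic double solids, and for Gushel--Mukai threefolds and fivefolds. These categories are Calabi--Yau only in the fractional sense, where the classical proof of indecomposability breaks down and the general statement is false. Our results are analogues of Ganatra's automatic generation theorem for Fukaya categories. For hypersurfaces, non-degeneracy of the Shklyarov pairing forces all linear forms to act by zero on one side of any decomposition, and a computation with matrix factorizations shows that this side vanishes.
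\end{abstract}

\title{Automatically generating Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Main Result}
A theorem of Ganatra \cite{Gan} says that a non-empty, homologically smooth subcategory of the Fukaya category of a compact Calabi--Yau manifold split-generates it. In algebraic geometry the smooth subcategories are the admissible ones. The corresponding statement is that a connected Calabi--Yau category is {\em indecomposable}: it has no non-trivial semiorthogonal decomposition \cite{Bri99, Kuz19}. This applies, for instance, to the Kuznetsov component of a cubic fourfold.

Many other Kuznetsov components are only {\em fractionally} Calabi--Yau, meaning that a power of the Serre functor $\SS$ is a shift. The basic example comes from a cubic threefold, where $\SS^3 \cong [5]$. Whether such a category is indecomposable is the first thing one needs to know in order to treat it as a basic piece of the derived category, as is done in the categorical approach to rationality. In his survey of that approach, Kuznetsov points out that the results on Calabi--Yau categories have no known fractional analogues, and that indecomposability can fail: the component attached to a cubic surface has a full exceptional collection \cite[discussion after Conj.~2.25]{Kuz16}.

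We settle the question for the cubic threefold and for an infinite series of hypersurfaces containing it. All varieties and categories are over $\C$.

\begin{thm}\label{thm:hyp}
Let $X \subset \PP^{n+1}$ be a smooth hypersurface of degree $d$, where $3 \le d \le n+1$ and $d$ divides $n+3$. Let $\aA \subset \Ku(X)$ be a non-zero full subcategory. Suppose that $\aA$ is homologically smooth. Then $\aA$ split-generates $\Ku(X)$.
\end{thm}

The first cases are cubic threefolds, quartic fivefolds, cubic sixfolds and quintic sevenfolds. No genericity is assumed. The fractional dimension of $\Ku(X)$ is $(n+2)(d-2)/d$, which under our hypotheses is never an integer and can be arbitrarily large.

\begin{rem}[On the role of smoothness]
A subcategory which split-generates $\Ku(X)$ is Morita equivalent to it, hence smooth. So Theorem \ref{thm:hyp} characterizes the generating subcategories by a condition that does not refer to their embedding. The theorem applies equally to subcategories with vanishing Grothendieck group or Hochschild homology, which no argument with lattices or Hodge structures alone can exclude.
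\end{rem}

For the Kuznetsov components whose Serre functor is an involution followed by $[2]$, we use a stability condition in place of the equation of $X$. Write $\Num(\cc)$ for the numerical Grothendieck group of $\cc$.

\begin{thm}\label{thm:two}
Let $\cc$ be a smooth and proper dg category with $\HH^0(\cc) = \C$. Suppose that
\begin{enumerate}
\item the Euler form on $\Num(\cc)$ is symmetric and negative definite; and
\item $\cc$ has a numerical stability condition $(Z,\pp)$ with $\SS(\pp(\phi)) = \pp(\phi+2)$ for all $\phi$.
\end{enumerate}
Then every non-zero, homologically smooth full subcategory split-generates $\cc$.
\end{thm}

\begin{cor}\label{cor:fano}
Let $X$ be a hypersurface as in Theorem \ref{thm:hyp}, or a smooth variety of one of the following types: a prime Fano threefold of degree $14$, a quartic double solid, a Gushel--Mukai threefold, or a Gushel--Mukai fivefold. Then $\Ku(X)$ is indecomposable.
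\end{cor}

\begin{rem}[Earlier work]\label{rem:earlier}
Indecomposability was known for connected Calabi--Yau categories, which covers Fano hypersurfaces with $d \mid n+2$ and Gushel--Mukai varieties of even dimension \cite{Kuz19, KP18}. It was also known for curves of positive genus \cite{Oka}, and for many varieties with enough canonical sections \cite{KO, Pir23}. We know of no earlier proof for any of the varieties in Corollary \ref{cor:fano}.

Besides a pairing argument from \cite{Gan}, we borrow three ideas. Kawatani and Okawa \cite{KO} discovered that one side of a semiorthogonal decomposition of a variety is confined to the base locus of the canonical system; Theorem \ref{thm:hyp} rests on a non-commutative version of this. The identification of the Jacobian ring with an algebra of natural transformations comes from \cite{Dyc, PV, BFK}, and was applied to Kuznetsov components by Lin and Zhang \cite{LZ}. Finally, the proof of Theorem \ref{thm:two} uses Mukai's lemma \cite{Muk}, in the way it is used for del Pezzo surfaces in \cite{KuOr, Pir20} and for K3 categories in \cite{HMS}.
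\end{rem}

\begin{rem}[What is left open]
We do not treat Fano hypersurfaces whose degree divides neither $n+2$ nor $n+3$, such as quartic threefolds and cubic fivefolds. For these, linear forms are not canonical sections in the sense explained next.
\end{rem}

\subsection{Canonical sections}
The argument of \cite{Gan} has two steps. The open-closed map preserves pairings, and the pairing on the Hochschild homology of a smooth and proper category is non-degenerate, so the map is injective. A rank count then verifies a generation criterion.

The first step, applied to the map $\HH_*(\aA) \to \HH_*(\cc)$ induced by an inclusion, recovers part of the additivity theorem. The dual of $\HH_*(\cc)$ is the space of natural transformations from the identity to shifts of $\SS$. We call these {\em canonical sections}. Injectivity says that canonical sections can be prescribed independently on $\aA$ and on its orthogonal.

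In the Calabi--Yau case the identity is a canonical section, and this finishes the proof. In the fractional case no canonical section is invertible. However, $\Ku(X)$ is a category of graded matrix factorizations, and when $d \mid n+3$ multiplication by any linear form is a canonical section. The linear forms cut out the origin as a reduced point. This gives a generation criterion (Proposition \ref{prop:criterion}): a thick subcategory on which they all vanish is zero. A count of quadrics in the Jacobian ideal completes the proof.

\subsection{Overview}
In \S\ref{sec:ku} we recall Kuznetsov components, matrix factorizations and stability conditions, and state the results we quote about them. In \S\ref{sec:cat} we discuss smoothness and the Shklyarov pairing, and prove the extension property of canonical sections. \S\ref{sec:geo} contains the generation criterion and the remaining lemmas. Theorems \ref{thm:hyp} and \ref{thm:two} are proved in \S\ref{sec:proof}. In \S\ref{sec:app} we deduce Corollary \ref{cor:fano} and give some consequences.

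\section{Kuznetsov components and matrix factorizations}\label{sec:ku}
Our dg categories are pre-triangulated and idempotent complete, except for the subcategories $\aA$ in the main theorems. Functors between smooth and proper categories are bimodules. For two such functors, $\Hom(F,G)$ denotes degree zero morphisms in the derived category of bimodules.

\subsection{The Kuznetsov component of a hypersurface}
Put $N = n+2$ and $R = \C[x_1,\dots,x_N]$. Let $V \subset R$ be the space of linear forms and $\mm$ the ideal it generates. Let $W \in R$ be a form of degree $d$, with $3 \le d < N$, defining a smooth hypersurface $X$. Write $J = (\partial_1 W, \dots, \partial_N W)$ for the Jacobian ideal. The Kuznetsov component is defined by
\[
D^b(X) = \langle \Ku(X), \oo_X, \dots, \oo_X(N-d-1) \rangle.
\]

\subsection{Graded matrix factorizations}\label{sec:mf}
An object of $\MF(W)$ is a pair of finitely generated graded free $R$-modules with maps $E^0 \to E^1 \to E^0(d)$ whose composites are $W$. We regard it as a module $E = E^0 \oplus E^1$ with an odd operator $D$ satisfying $D^2 = W$. The grading twist $(1)$ is an autoequivalence, and $(d) \cong [2]$. Multiplication by a form of degree $j$ is a natural transformation $\id \to (j)$.

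\begin{thm}\label{thm:mf}
The dg category $\MF(W)$ is smooth and proper, and it has the following properties.
\begin{enumerate}
\item \cite{Orl} There is an exact equivalence $\Ku(X) \cong \MF(W)$.
\item \cite{FK} Its Serre functor is $\SS \cong (-N)[N]$.
\item \cite{Dyc, PV, BFK} Multiplication gives an injective map $(R/J)_j \to \Hom(\id,(j))$, which is bijective unless $2j = N(d-2)$.
\end{enumerate}
\end{thm}
Item (3) is the part of cohomological degree zero of the extended Hochschild cohomology computed in \cite{BFK}. The exception accounts for the $d-1$ twisted sectors.

One may allow the $E^i$ to be arbitrary finitely generated graded modules, provided one kills totalizations of short exact sequences; the resulting category is equivalent to $\MF(W)$ \cite{BFK}. Under this equivalence the residue field $k = R/\mm$ corresponds to the Koszul factorization
\begin{equation}\label{eq:kst}
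\kst = R \otimes \Lambda^{\bullet}\C^N, \qquad D = \sum_i x_i \iota_i + \sum_i w_i e_i, \qquad w_i = \tfrac1d\, \partial_i W.
\end{equation}
Here $e_i$ is wedge product with the $i$th basis vector and $\iota_i$ is the dual contraction.

The complexes of maps from $\kst$ to twists of $k$ have zero differential, and $\Lambda^i \C^N$ contributes to $\Hom(\kst, k(-i)[i])$. As $d \ge 3$, the pair $(-i,i)$ is a multiple of $(d,-2)$ only for $i=0$. Hence
\begin{equation}\label{eq:simple}
\Hom(\kst,\kst) = \C.
\end{equation}

\subsection{Stability conditions}\label{sec:stab}
A numerical stability condition on $\cc$ consists of a central charge $Z \colon \Num(\cc) \to \C$ and a slicing $\pp$, satisfying Bridgeland's axioms and the support property. We use the following facts from \cite{Bri07}. Every object has a finite filtration by stable objects of non-increasing phases. For each $\psi \in \R$, both $\pp(\psi-1,\psi]$ and $\pp[\psi,\psi+1)$ are hearts of bounded t-structures. A non-zero object of either heart has non-zero central charge, and a stable object of phase $\psi$ is simple in both. Finally, $(Z,\pp) \mapsto Z$ is a local homeomorphism to $\Hom(\Num(\cc),\C)$.

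\section{Categorical structures}\label{sec:cat}
Throughout this section $\cc$ is smooth and proper.

\subsection{Smoothness and admissibility}
A dg category is {\em homologically smooth} if its diagonal bimodule is perfect. This is a Morita invariant property, so a full subcategory $\aA \subset \cc$ is smooth exactly when its thick closure is.

\begin{prop}[\cite{TV, LS}]\label{prop:adm}
A thick subcategory of $\cc$ is smooth if and only if it is admissible. In that case its orthogonals are smooth as well.
\end{prop}

A smooth thick subcategory $\aA$ therefore gives a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\cc = \langle \aA, \bb \rangle, \qquad \Hom(\bb,\aA) = 0,
\end{equation}
into smooth and proper categories, and $\aA = \cc$ if and only if $\bb = 0$. There is an exact triangle of functors
\begin{equation}\label{eq:triangle}
P_{\bb} \longrightarrow \id \stackrel{\eta}{\longrightarrow} P_{\aA},
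\end{equation}
in which $P_{\bb}$ factors through $\bb$ and $P_{\aA}$ factors through $\aA$. We see that automatic generation for $\cc$ is equivalent to indecomposability. In particular it depends only on the underlying triangulated category.

\subsection{The Shklyarov pairing}
A bimodule with finite-dimensional cohomology over two dg categories induces a pairing between their Hochschild homologies, naturally in both categories. For the bimodule $\hom_{\cc}(-,-)$ this is the {\em Shklyarov pairing}
\[
\langle -,- \rangle \colon \HH_*(\cc) \otimes \HH_*(\cc) \to \C.
\]
By naturality, the inclusion of a full subcategory preserves the pairing. In the situation of \eqref{eq:sod} we also have $\langle \beta,\alpha\rangle = 0$ whenever $\beta$ comes from $\bb$ and $\alpha$ comes from $\aA$.

\begin{prop}[\cite{Shk}]\label{prop:shk}
The Hochschild homology of a smooth and proper category is finite-dimensional, and its Shklyarov pairing is non-degenerate.
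\end{prop}

\subsection{Restricting canonical sections}
The Serre functor is the linear dual of the diagonal bimodule. With Hochschild homology graded cohomologically, this gives
\begin{equation}\label{eq:dual}
\Hom(\id,\SS[t]) = \HH_{-t}(\cc)^{\vee}.
\end{equation}

\begin{defn}
A {\em canonical section} of degree $t$ is an element $\omega \in \Hom(\id,\SS[t])$. It {\em vanishes on} an admissible subcategory $i \colon \aA \to \cc$ if $\omega i \in \Hom(i, \SS i[t])$ is zero.
\end{defn}

Let $i^!$ be the right adjoint of $i$. Then $i^! \SS i$ is the Serre functor of $\aA$, so adjunction identifies $\Hom(i,\SS i[t])$ with $\HH_{-t}(\aA)^{\vee}$. In terms of bimodules, $\omega \mapsto \omega i$ is restriction from $\cc$ to $\aA$. It is therefore the transpose of $i_* \colon \HH_{-t}(\aA) \to \HH_{-t}(\cc)$.

\begin{prop}\label{prop:split}
In the situation of \eqref{eq:sod}, every canonical section of $\cc$ is the sum of one vanishing on $\aA$ and one vanishing on $\bb$.
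\end{prop}
\begin{proof}
We claim that $\HH_*(\aA) \oplus \HH_*(\bb) \to \HH_*(\cc)$ is injective. (This is also part of the additivity theorem for Hochschild homology.) Suppose $(\alpha,\beta)$ maps to zero. Pairing on the left with any $\beta' \in \HH_*(\bb)$ gives $\langle \beta',\beta\rangle = 0$. Since $\bb$ is smooth, Proposition \ref{prop:shk} gives $\beta = 0$. Pairing with classes from $\aA$ now gives $\alpha = 0$ in the same way.

Dually, the restrictions of a canonical section to $\aA$ and to $\bb$ can be prescribed arbitrarily. Given $\omega$, choose $\omega'$ which vanishes on $\aA$ and agrees with $\omega$ on $\bb$. Then $\omega - \omega'$ vanishes on $\bb$.
\end{proof}

\section{Geometric structures}\label{sec:geo}
In \S\ref{sec:crit} and \S\ref{sec:lin} we keep the notation of \S\ref{sec:mf}.

\subsection{A generation criterion}\label{sec:crit}
For $E \in \MF(W)$, the operator $D$ squares to zero on $E/\mm E$. Set
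\[
b(E) = \dim_{\C} H(E/\mm E, D).
\]
This number is additive in direct sums and is unchanged by isomorphisms, twists and shifts. Since $D \equiv 0 \bmod \mm$ in \eqref{eq:kst}, we have $b(\kst) = 2^N$.

\begin{lem}\label{lem:koszul}
Suppose that $x_i \colon E \to E(1)$ is zero in the homotopy category for every $i$. Then $E$ is a direct sum of objects of the form $\kst(j)[m]$.
\end{lem}
\begin{proof}
The argument is a standard use of Koszul objects; compare \cite{DM}. Put $K_0 = E$, and let $K_i$ be the cone of $x_i \colon K_{i-1}(-1) \to K_{i-1}$. Suppose inductively that $K_{i-1}$ is a direct sum of twists and shifts of $E$. Multiplication by $x_i$ is a natural transformation, so it is zero on $K_{i-1}$. Thus $K_i \cong K_{i-1} \oplus K_{i-1}(-1)[1]$. It follows that $E$ is a direct summand of $K_N$.

On the other hand, $K_N$ is the tensor product of $E$ with the Koszul resolution of $k$, so it is isomorphic to $E/\mm E$. This is a finite-dimensional complex of graded vector spaces on which $\mm$ acts by zero. Hence $K_N$ is a direct sum of objects $\kst(j)[m]$. These are indecomposable by \eqref{eq:simple}. The category is Hom-finite and idempotent complete, so the Krull--Schmidt theorem gives the claim.
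\end{proof}

\begin{lem}\label{lem:cone}
There is a morphism $\theta \colon \kst \to \kst[d-2]$ whose cone is not a direct sum of objects of the form $\kst(j)[m]$.
\end{lem}
\begin{proof}
Write $w_j = \sum_l w_{jl} x_l$ with $w_{jl}$ homogeneous of degree $d-2$. Since $d \ge 3$, each $w_{jl}$ lies in $\mm$. The graded commutators with $D$ are $[D,\iota_j] = w_j$ and $[D,e_l] = x_l$. So
\[
\theta_j = \iota_j - \sum_l w_{jl} e_l
\]
is a closed morphism $\kst \to \kst(-1)[1]$, and it reduces to $\iota_j$ modulo $\mm$. As $d \le N$, we may form
\[
\theta = \theta_1 \cdots \theta_d \colon \kst \to \kst(-d)[d] \cong \kst[d-2].
\]
Its reduction $\iota_1 \cdots \iota_d$ is an operator of rank $2^{N-d}$ on $\Lambda^{\bullet}\C^N$. Therefore
\[
b(\mathrm{Cone}(\theta)) = 2^{N+1} - 2^{N-d+1}.
\]
This is not divisible by $2^N = b(\kst)$.
\end{proof}

\begin{prop}[Generation criterion]\label{prop:criterion}
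Let $\mathcal{T} \subset \MF(W)$ be a thick subcategory. If every linear form acts by zero on every object of $\mathcal{T}$, then $\mathcal{T} = 0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:koszul}, every object of $\mathcal{T}$ is a sum of twists and shifts of $\kst$. If $\mathcal{T} \ne 0$, it therefore contains some $\kst(j)$. It then contains the cone of $\theta(j)$, contradicting Lemma \ref{lem:cone}.
\end{proof}

\begin{rem}
The inequality $d \le N$ cannot be dropped. For $d > N$ the object $\kst$ is exceptional \cite{Orl}, and linear forms vanish on the subcategory it generates.
\end{rem}

\subsection{Linear forms as canonical sections}\label{sec:lin}
\begin{lem}\label{lem:linear}
Suppose that $d \mid N+1$, and put $c = N - 2(N+1)/d$. Then $\SS \cong (1)[c]$, and multiplication identifies $V$ with the space of canonical sections of degree $-c$.
\end{lem}
\begin{proof}
We have $(-N) = (1)(-N-1) \cong (1)[-2(N+1)/d]$, so the first claim follows from Theorem \ref{thm:mf}(2). Since $N(d-2) > 2$ and $J$ contains no linear forms, Theorem \ref{thm:mf}(3) gives $\Hom(\id,(1)) = V$.
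\end{proof}

The next lemma is our count of quadrics.

\begin{lem}\label{lem:rank}
Let $U, U' \subset V$ be subspaces with $U + U' = V$ and $U \cdot U' \subset J$. Then $U = V$ or $U' = V$.
\end{lem}
\begin{proof}
Suppose not. Shrinking $U'$, we may assume that $V = U \oplus U'$ with both summands non-zero. Call their dimensions $p \ge q \ge 1$. Then $p \ge 2$, because $N \ge 3$. The space $U \cdot U'$ has dimension $pq$ and lies in the degree two part $J_2$. If $d \ge 4$ then $J_2 = 0$, a contradiction.

If $d = 3$, then $J_2$ is spanned by the $N$ partial derivatives of $W$, whose only common zero is the origin. Hence any $r$ linearly independent elements of $J_2$ cut out a locus of codimension $r$ in $\C^N$. But $U \cdot U'$ vanishes on a linear subspace of codimension $q$. So $pq \le q$, again a contradiction.
\end{proof}

\subsection{Projections of stable objects}
Now let $\cc$ satisfy the hypotheses of Theorem \ref{thm:two}, and fix a decomposition \eqref{eq:sod}. Write $B_G \to G \to A_G$ for the triangle \eqref{eq:triangle} evaluated on an object $G$.

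\begin{lem}\label{lem:mukai}
Let $G$ be stable of phase $\psi$, and let $\hh$ be either $\pp(\psi-1,\psi]$ or $\pp[\psi,\psi+1)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $B_G$ and $A_G[-1]$ lie in $\hh$, and $B_G \neq 0$; or
\item[(ii)] $B_G[1]$ and $A_G$ lie in $\hh$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E,F \in \hh$ and $p \ge 3$. All phases of $F[p]$ are strictly greater than all phases of $\SS E$. So $\Hom(E,F[p]) = \Hom(F[p],\SS E)^{\vee} = 0$. Taking cohomology objects with respect to $\hh$, we obtain a spectral sequence
\[
E_2^{p,q} = \bigoplus_i \Hom\big(H^i(B_G), H^{i+q}(A_G)[p]\big) \Longrightarrow \Hom(B_G, A_G[p+q]) = 0
\]
concentrated in the columns $p = 0,1,2$. No differential enters or leaves the column $p=1$, so this column vanishes.

Suppose that an object $M$ is isomorphic both to some $H^i(B_G)$ and to some $H^j(A_G)$. Then $\Hom(M,M[1]) = 0$, so $\chi(M,M) \ge 0$. The Euler form is negative definite, so $[M] = 0$ in $\Num(\cc)$. Since $M \in \hh$, we conclude that $M = 0$.

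The long exact sequence gives $H^{i-1}(A_G) \cong H^i(B_G)$ for $i \ne 0,1$, so these objects vanish. What remains is
\[
0 \to H^{-1}(A_G) \to H^0(B_G) \to G \to H^0(A_G) \to H^1(B_G) \to 0.
\]
As $G$ is simple in $\hh$, the map $H^0(B_G) \to G$ is surjective or zero. In the first case $H^0(A_G) \cong H^1(B_G)$, so both vanish and (i) holds. In the second case $H^{-1}(A_G) \cong H^0(B_G)$, so both vanish and (ii) holds.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}
In both proofs we replace $\aA$ by its thick closure and form the decomposition \eqref{eq:sod}. We must show that $\bb = 0$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Theorem \ref{thm:mf}(1) and Proposition \ref{prop:adm}, we may work in $\cc = \MF(W)$. The hypothesis says that $d \mid N+1$, so Lemma \ref{lem:linear} identifies $V$ with the space of all canonical sections of degree $-c$. Let $\Ann(\aA)$ and $\Ann(\bb)$ be the subspaces of those vanishing on $\aA$ and on $\bb$. Proposition \ref{prop:split} gives
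\begin{equation}\label{eq:sum}
\Ann(\aA) + \Ann(\bb) = V.
\end{equation}

Let $x \in \Ann(\bb)$ and $y \in \Ann(\aA)$. Then $x P_{\bb} = 0$, so by naturality the composite $P_{\bb} \to \id \stackrel{x}{\to} (1)$ is zero. The triangle \eqref{eq:triangle} gives a factorization $x = u \circ \eta$ with $u \colon P_{\aA} \to (1)$. Multiplication by $y$ commutes with $u$, so multiplication by $xy$ is the composite
\[
\id \stackrel{\eta}{\longrightarrow} P_{\aA} \stackrel{y P_{\aA}}{\longrightarrow} P_{\aA}(1) \stackrel{u(1)}{\longrightarrow} (2).
\]
The middle arrow is zero, because $y$ vanishes on $\aA$. Thus $xy = 0$ in $\Hom(\id,(2))$. By Theorem \ref{thm:mf}(3), this means that
\begin{equation}\label{eq:product}
\Ann(\aA) \cdot \Ann(\bb) \subset J.
\end{equation}

By \eqref{eq:sum}, \eqref{eq:product} and Lemma \ref{lem:rank}, one of $\Ann(\aA)$ and $\Ann(\bb)$ is all of $V$. Linear forms then act by zero on every object of the corresponding subcategory, which is zero by Proposition \ref{prop:criterion}. Since $\aA \ne 0$, we have $\bb = 0$.
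\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Since $\chi$ is symmetric and non-degenerate, $\SS$ acts trivially on $\Num(\cc)$. So $\SS[-2]$ fixes the given stability condition and preserves all central charges. By the local homeomorphism of \S\ref{sec:stab}, it fixes all nearby stability conditions too. After a small perturbation we may therefore assume that $Z$ is generic, in the sense that linearly independent classes have $\R$-linearly independent central charges.

Let $\Num_{\aA}, \Num_{\bb} \subset \Num(\cc)$ be the subgroups spanned by objects of $\aA$ and of $\bb$. They are orthogonal for the definite form $\chi$, so $\Num_{\aA} \cap \Num_{\bb} = 0$. We prove three claims.

\smallskip
\emph{Claim 1. A stable object $G$ with $[G] \in \Num_{\bb}$ lies in $\bb$.}
Indeed, $[A_G] = [G] - [B_G]$ lies in $\Num_{\aA} \cap \Num_{\bb} = 0$. By Lemma \ref{lem:mukai}, $A_G$ is a shift of an object of $\hh$. Hence $A_G = 0$.

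\smallskip
\emph{Claim 2. If $G$ is stable of phase $\psi$, then $G \in \bb$ or $B_G \in \pp(<\psi)$.}
Apply Lemma \ref{lem:mukai} to both hearts. If (ii) holds for either of them, then $B_G \in \pp(<\psi)$. Otherwise $B_G$ and $A_G[-1]$ lie in the intersection $\pp(\psi)$ of the two hearts, and $B_G \ne 0$. As $Z$ is generic, $[A_G]$ is a rational multiple of $[B_G]$. So $[A_G] = 0$, and hence $A_G = 0$.

\smallskip
\emph{Claim 3. Every object of $\bb$ is an iterated extension of stable objects lying in $\bb$.}
Let $E \in \bb$ be non-zero. Let $E \to G$ be the projection to the last factor in a filtration of $E$ by stable objects, and let $\psi$ be the phase of $G$. Then $E \in \pp(\ge \psi)$, and the map $E \to G$ is non-zero. Since $\Hom(E,A_G) = 0$, this map factors through $B_G$. So $B_G \notin \pp(<\psi)$, and Claim 2 gives $G \in \bb$. The fibre of $E \to G$ lies in $\bb$ and has one stable factor fewer, so we conclude by induction.

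\smallskip
If $G \in \bb$ is stable, then $\SS^{-1} G$ is stable and has the same class, so it lies in $\bb$ by Claim 1. Claim 3 now gives $\SS^{-1}\bb \subset \bb$. For $A \in \aA$ and $B \in \bb$ we deduce that
\[
\Hom(A,B) = \Hom(\SS^{-1}B, A)^{\vee} = 0.
\]
The decomposition is therefore completely orthogonal, and we can finish as in the Calabi--Yau case. We have $\C = \HH^0(\cc) = \HH^0(\aA) \oplus \HH^0(\bb)$, and the unit in $\HH^0$ of a non-zero category is non-zero. Hence $\bb = 0$.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Fano threefolds and Gushel--Mukai varieties}
\begin{proof}[Proof of Corollary \ref{cor:fano}]
For hypersurfaces, combine Theorem \ref{thm:hyp} with Proposition \ref{prop:adm}. The Kuznetsov component of a prime Fano threefold of degree $14$ is equivalent to that of a smooth cubic threefold \cite{Kuz04}. Every Gushel--Mukai fivefold has a smooth Gushel--Mukai threefold as a period partner in the generalized sense \cite{DK, KP18}, and their Kuznetsov components are equivalent \cite{KP23}.

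It remains to check the hypotheses of Theorem \ref{thm:two} when $X$ is a quartic double solid or a Gushel--Mukai threefold. In both cases $\Ku(X)$ is the orthogonal to an exceptional pair of vector bundles, and $\SS^2 \cong [4]$ \cite{Kuz19, KP18}. The group $\Num(\Ku(X))$ has rank two. By \cite{Kuz09, KP18}, its Euler form has matrix
\[
\begin{pmatrix} -1 & -1 \\ -1 & -2 \end{pmatrix} \qquad \text{or} \qquad \begin{pmatrix} -1 & 0 \\ 0 & -1 \end{pmatrix},
\]
respectively. This gives hypothesis (1).

Numerical stability conditions on $\Ku(X)$ were constructed in \cite{BLMS}, and they are Serre-invariant by \cite{PY, PR}. In particular, for each $\phi$ there is a $\phi'$ with $\SS(\pp(\phi)) = \pp(\phi')$. Suppose $\pp(\phi) \ne 0$. Since $\SS$ acts trivially on $\Num(\Ku(X))$, we have $\phi' = \phi + 2m$ for an integer $m$. Then $\SS^2(\pp(\phi)) = \pp(\phi+4m)$, so $m = 1$. This gives hypothesis (2).

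Finally, by \cite{Kuz15} the restriction $\HH^t(X) \to \HH^t(\Ku(X))$ is bijective for $t \le h-2$, where $h$ is the pseudoheight of the exceptional collection. An exceptional collection of $r$ vector bundles on $X$ has pseudoheight at least $\dim X - r + 1$, because there are no negative Ext groups between bundles. Here this bound equals $2$, so $\HH^0(\Ku(X)) = \C$.
\end{proof}

In the terminology of \cite{Kuz16}, the standard semiorthogonal decomposition of each of these varieties is thus maximal: none of its components can be decomposed further.

\subsection{Fully faithful functors}
As in \cite{Gan}, automatic generation reduces the construction of an equivalence to the construction of an embedding.

\begin{cor}\label{cor:ff}
Let $X$ be as in Corollary \ref{cor:fano}.
\begin{enumerate}
\item Every cohomologically full and faithful functor to $\Ku(X)$ from a non-zero, homologically smooth dg or $A_\infty$ category is a Morita equivalence.
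\item $\Ku(X)$ contains no phantom, that is, no non-zero admissible subcategory with trivial Grothendieck group.
\item There is no fully faithful exact functor $D^b(Y) \to \Ku(X)$ with $Y$ a smooth projective variety, of any dimension.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) follows from Corollary \ref{cor:fano} and Proposition \ref{prop:adm}. For (2), a phantom would be all of $\Ku(X)$. But $\Num(\Ku(X))$ is non-zero. In the cases covered by Theorem \ref{thm:two} it has rank two. For a hypersurface, $\Ku(X)$ is the orthogonal to $N-d$ exceptional objects, while the classes of the linear sections of $X$ span a subgroup of rank $N-1$ in $\Num(D^b(X))$.

For (3), we may assume that $Y$ is connected. The image of such a functor is admissible, so $D^b(Y) \cong \Ku(X)$. In the hypersurface case $\SS^d \cong [N(d-2)]$, and applying this to a skyscraper sheaf gives $d \cdot \dim Y = N(d-2)$. This is impossible, since $d \ge 3$ is coprime to $N$. The case of degree $14$ reduces to that of a cubic threefold. In the remaining cases the Euler form is negative definite, whereas a skyscraper sheaf on $Y$ has non-zero numerical class and $\chi(\oo_y,\oo_y) \ge 0$.
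\end{proof}

\end{document}
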